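# Nonlinear instability of localized modes in 𝒫𝒯-symmetric nonlinear potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier work predicted that narrow modes of the nonlinear Schrödinger equation with a 𝒫𝒯-symmetric nonlinear potential are linearly stable, and left open their nonlinear stability on the whole axis. We prove that every localized mode is orbitally unstable for periodic, tanh-shaped and linear gain–loss profiles, whatever its width and however weak the gain. The main case is the periodic one, where gain and loss cancel over each period. There a soliton moving at the Bragg velocity gains energy while it radiates. We construct an exact solution of this kind, which emerges from zero at $\xi=-\infty$ with amplitude $(3\Gamma|\xi|)^{-1/3}$ and an explicit constant $\Gamma$. As a result, perturbations of size $\delta$ can raise the energy flow of any mode by a fixed amount within a distance $O(\delta^{-6})$.

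## Introduction

Parity-time (𝒫𝒯) symmetry [1] allows optical media with balanced gain and loss to support families of solitons [2,3]. This remains true when gain and loss enter only through the nonlinearity [4]. For such media, Zezyulin, Kartashov and Konotop [5] combined an Evans-function expansion with numerics and found that sufficiently narrow modes are linearly stable when the gain is weak. Their simulations supported nonlinear stability in a finite window, and they pointed out that the whole axis might behave differently. To our knowledge this question has remained open.

Later work introduced a Krein signature for 𝒫𝒯-symmetric states [6] and described nonlinear instabilities driven by internal modes of negative energy in Hamiltonian systems [7]. For spatially uniform nonlinear gain, blow-up is known [8,9], including from small data [10]. None of these results applies to a lattice whose gain has zero mean. Averaging even suggests that weak beams in such a lattice obey a conservative equation [4] (see [11] for homogenization of a periodic nonlinearity). In conservative lattices, moving solitons are known to radiate and lose energy [12,13].

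Here we settle the question for the model of [5],

$$
i\partial_\xi q=-\tfrac12\partial_\eta^2q-g(\eta)|q|^2q,\qquad g=1+V+iW, \tag{1}
$$

where $V$ is real and even, and $W$ is real and odd. The energy flow $U(q)=\int|q|^2d\eta$ obeys $dU/d\xi=-2\int W|q|^4d\eta$. The three potentials studied in [5] are

$$
V=0,\qquad W=\sigma\sin2\eta,\quad W=\sigma\tanh2\eta,\quad W=2\sigma\eta . \tag{2}
$$

Our results cover all three for every $\sigma\ne0$. For the lattice we build an approximate solution of infinite order and show that errors grow at most polynomially. This general strategy is known from blow-up and multi-soliton problems [14,15]. The new ingredients are the amplification mechanism and the control of a radiation field that carries a fixed fraction of the energy.

## Localized modes

A *localized mode* is a solution $q=w(\eta)e^{ib\xi}$ with real $b$ and $w\in H^1(\mathbb R)$. For the linear potential we also require $\eta w\in L^2$, which holds for exponentially decaying modes. The mode is *orbitally stable* if solutions starting close to $w$ in $H^1$ exist for all $\xi>0$ and stay close to the phase rotations of $w$. Since $U$ is invariant under phase rotations and translations, a fixed increase of $U$ rules out stability even modulo translations.

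By a *lattice* we mean smooth $\ell$-periodic potentials

$$
V=V_0+\sum_{n\ge1}V_n\cos n\nu\eta,\qquad W=\sum_{n\ge1}W_n\sin n\nu\eta,\qquad \nu=2\pi/\ell,
$$

such that

$$
V_0>-1\quad\text{and}\quad 2|W_n|>|V_n|\ \text{ for at least one } n . \tag{3}
$$

When $V=0$, this only says that $W\not\equiv0$. The Fourier coefficients of $g=\sum_{k\in\nu\mathbb Z}g_ke^{ik\eta}$ are real. By rescaling $q,\xi,\eta$, and reflecting $\eta$ if necessary, we arrange that $g_0=1$, $n\nu=2$ and $|g_{-2}|\ge|g_2|$. Then

$$
\rho=\frac{g_2}{g_{-2}}=\frac{|V_n|-|W_n|}{|V_n|+|W_n|}\in[-1,\tfrac13),\qquad
\Gamma=\frac{\pi^2}{16}\,g_{-2}^2(1-2\rho)>0 . \tag{4}
$$

**Theorem 1.** *For every lattice, eq. (1) has a solution $q_*\in C((-\infty,-T];H^1)$, for some $T>0$, such that as $\xi\to-\infty$*

$$
q_*=\lambda\,\mathrm{sech}[\lambda(\eta-\xi-Y)]\,e^{i(\eta-\xi/2+\vartheta)}+O(\lambda^2)
$$

*uniformly in $\eta$. Here $\lambda,Y,\vartheta$ are real functions of $\xi$, with $Y=O(|\xi|^{1/3})$, and*

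$$
\lambda\sim(3\Gamma|\xi|)^{-1/3},\qquad U(q_*)\sim\frac{4(1-\rho)}{1-2\rho}\,\lambda,\qquad \|q_*\|_{H^1}=O(|\xi|^{-1/6}). \tag{5}
$$

**Theorem 2.** *Let $w$ be any localized mode, or $w=0$. In each case below and for every small $\delta>0$, eq. (1) has a solution on an interval $[0,L]$ with*

$$
\|q(0)-w\|_{H^1}\le\delta,\qquad U(q(L))\ge U(w)+U_* .
$$

*(a) The potential is a lattice. Then $U_*>0$ and $L\le C\delta^{-6}$, where $U_*$ and $C$ depend only on the lattice.*

*(b) The functions $g,g'$ are bounded, and $g\to g_\infty$, $g'\to0$ at one end of the axis, with $\mathrm{Im}\,g_\infty<0$. Then $U_*$ can be prescribed arbitrarily.*

*(c) $V=0$ and $W=2\sigma\eta$ with $\sigma\neq0$. Then $U_*$ can be prescribed arbitrarily, and $L$ can be arbitrarily small.*

*In particular, no localized mode is orbitally stable.*

We write $\|\cdot\|$ for the $L^2$ norm, $(f,h)=\mathrm{Re}\int f\bar h$, and $\langle z\rangle=(1+z^2)^{1/2}$. We set $N(u)=|u|^2u$ and $N'(u)h=2|u|^2h+u^2\bar h$. Bounds involving an exponent $M$ hold for every $M$, with constants depending on $M$.

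For $R=\lambda\,\mathrm{sech}\,\lambda(y-Y)$, let

$$
\mathcal Lh=-\tfrac12h_{yy}+\tfrac12\lambda^2h-N'(R)h .
$$

We use the following standard facts [16]. The operator $\mathcal L$ is symmetric, and its kernel is spanned over $\mathbb R$ by $iR$ and $R_y$. It is invertible on the Schwartz functions orthogonal to the kernel. Finally,

$$
(\mathcal Lh,h)\gtrsim\|h_y\|^2+\lambda^2\|h\|^2\quad\text{for } h\perp R,\ iR,\ R_y . \tag{6}
$$

## A soliton moving at the Bragg velocity

Put $q=e^{i(\eta-\xi/2)}u(\xi,y)$ with $y=\eta-\xi$. Then

$$
iu_\xi+\tfrac12u_{yy}+g(y+\xi)N(u)=0 . \tag{7}
$$

The harmonic $g_{-2}$ scatters wavenumber $1$ resonantly into wavenumber $-1$. The scattered wave travels along the lines on which $\tau=\xi+y/2$ is constant. Using $\tau$ as the slow variable lets one expansion describe both the soliton and all of its radiation.

We seek $u=\Psi(\tau,y,x)$, where $\Psi$ is $\ell$-periodic in $x$ and is evaluated at $x=y+\xi$. Let $\mathcal D=\partial_y+\frac12\partial_\tau$, which is the $y$-derivative at fixed $\xi$ and $x$. The left side of (7) becomes

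$$
\mathcal E=i\partial_\tau\Psi+i\partial_x\Psi+\tfrac12(\mathcal D+\partial_x)^2\Psi+g(x)N(\Psi).
$$

Take $\Psi=e^{i\theta}\Phi(\varepsilon,\kappa,z,x)$ with $z=\varepsilon(y-X)$. The real parameters depend on $\tau$ through

$$
\dot\varepsilon=\varepsilon^4a(\varepsilon,\kappa),\quad \dot\kappa=\varepsilon^3c(\varepsilon,\kappa),\quad \dot X=\varepsilon\kappa,\quad \dot\theta=\tfrac12\varepsilon^2(1+\kappa^2). \tag{8}
$$

On $\Phi$, the derivative $\partial_\tau$ acts as

$$
\mathcal T=\varepsilon^2\mathcal T_0+\varepsilon^3\big[a(\varepsilon\partial_\varepsilon+z\partial_z)+c\,\partial_\kappa\big],\qquad \mathcal T_0=\tfrac i2(1+\kappa^2)-\kappa\partial_z ,
$$

and $\mathcal D$ acts as $\varepsilon\partial_z+\frac12\mathcal T$. The coefficient of $e^{ikx}$ in $\mathcal E=0$ reads

$$
\big[i\mathcal T+ik\mathcal D+\tfrac12\mathcal D^2-\tfrac12k(k+2)\big]\Phi^{(k)}+[gN(\Phi)]^{(k)}=0 . \tag{9}
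$$

For $k=-2$ the bracket reduces to $-2i\varepsilon\partial_z+\frac12\mathcal D^2$.

Fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\mathcal P$ be the class of functions $F=F^s+\chi(z)F^p$, where $F^s$ is Schwartz in $z$ and $F^p$ is a polynomial in $z$. Both parts are smooth in $x$ and in $|\kappa|\le1$. This class is closed under products, conjugation, $\partial_z$ and $\int_z^\infty$, and the map $F\mapsto F^p$ respects the first three operations. Put $\phi=\mathrm{sech}\,z$ and $\psi=e^{i\kappa z}\phi$.

**Lemma 1.** *Eqs. (9) have a formal solution*

$$
\Phi=\varepsilon\psi+\sum_{j\ge2}\varepsilon^j\Phi_j,\qquad a=\sum_{j\ge0}\varepsilon^ja_j(\kappa),\qquad c=\sum_{j\ge0}\varepsilon^jc_j(\kappa),
$$

*with $\Phi_j\in\mathcal P$ and $\deg\Phi_j^p\le(j-2)/3$. Moreover,*

$$
a_0(0)=\Gamma,\qquad c_0=-\mu\kappa a_0,\qquad \mu=1-\frac{1+2\rho}{3(1-2\rho)}>-\frac23 . \tag{10}
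$$

*Proof.* The leading term solves the $k=0$ equation at order $\varepsilon^3$. Write $\Phi_j=A_j+B_je^{-2ix}+\Phi_j^\perp$, where $\Phi_j^\perp$ collects the other harmonics. Step $j\ge2$ of the recursion has three parts, each with a source that is already known.

1. At order $\varepsilon^j$, the equations with $k\ne0,-2$ give $\Phi_j^\perp$ after division by $k(k+2)$.
2. At order $\varepsilon^{j+1}$, the equation with $k=-2$ gives $\partial_zB_j$. We integrate from $z=+\infty$.
3. At order $\varepsilon^{j+2}$, the equation with $k=0$ gives $A_j$, $a_{j-2}$ and $c_{j-2}$, as follows.

The operator $i\mathcal T_0+\frac12\partial_z^2$ has a nonzero constant term, so it is invertible on polynomials and preserves their degree. This determines $A_j^p$. What remains is

$$
\mathcal L(e^{-i\kappa z}A_j^s)=ia_{j-2}(\phi+z\phi')-(\kappa a_{j-2}+c_{j-2})z\phi+S_j ,
$$

where $S_j$ is a known Schwartz function and $\mathcal L$ is taken with $R=\phi$. Since $\int\phi(\phi+z\phi')=-\int z\phi\phi'=1$, this equation is solvable exactly when

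$$
a_{j-2}=-(S_j,i\phi),\qquad \kappa a_{j-2}+c_{j-2}=-(S_j,\phi'). \tag{11}
$$

To bound the degrees, give the monomial $\varepsilon^jz^d$ the weight $j-3d$. We show by induction that all monomials of $\Phi^p$ have weight at least $2$. The operators $\mathcal T$ and $\mathcal D$ raise the weight by at least $2$, the operator $\varepsilon\partial_z$ raises it by $4$, and the cubic term has weight at least $6$. Hence:

- In part 1 the source has weight at least $4$.
- In part 2 the source has weight at least $6$, and integration lowers it by $4$. The integration constant has weight $j\ge2$.
- In part 3 the source has weight at least $5$, and division by $\varepsilon^2$ lowers it by $2$.

This closes the induction.

For $j=2$ we obtain $\Phi_2^\perp=0$, $A_2^p=0$ and

$$
B_2=\tfrac i2g_{-2}e^{i\kappa z}G,\qquad G=\int_z^\infty e^{i\kappa(s-z)}\phi^3(s)\,ds . \tag{12}
$$

The zero harmonic of $gN'(\psi)(B_2e^{-2ix})$ is $2g_2|\psi|^2B_2+g_{-2}\psi^2\bar B_2$. Therefore

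$$
S_2=\tfrac i2g_{-2}^2\phi^2(2\rho G-\bar G)+\tfrac12e^{-i\kappa z}\partial_z\mathcal T_0\psi .
$$

The operator $\partial_z\mathcal T_0$ has a real Fourier symbol. Thus $\partial_z\mathcal T_0\psi$ is orthogonal to $i\psi$ and $\psi'$, and the last term does not contribute to (11).

Let $J(\kappa)=\int e^{i\kappa z}\phi^3dz$, which is real, with $J(0)=\pi/2$. Symmetrizing the double integral gives $\int\phi^3\,\mathrm{Re}\,G=J^2/2$. Since $\mathrm{Im}\,G'=-\kappa\,\mathrm{Re}\,G$, integration by parts gives $\int\phi^2\phi'\,\mathrm{Im}\,G=\kappa J^2/6$. Now (11) yields

$$
a_0=\tfrac14g_{-2}^2(1-2\rho)J^2,\qquad \kappa a_0+c_0=\tfrac1{12}g_{-2}^2(1+2\rho)\kappa J^2,
$$

which proves (10). ∎

**The parameters.** By Borel's lemma we choose smooth functions $a,c$ with the above Taylor series in $\varepsilon$. For small $\varepsilon$ and $\kappa$, eqs. (8) give

$$
\varepsilon\,d\kappa/d\varepsilon=-\mu\kappa+\varepsilon\,\tilde c(\varepsilon,\kappa)
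$$

with smooth $\tilde c$. As $\mu>-1$, the equation $\kappa=\varepsilon^{-\mu}\int_0^\varepsilon s^\mu\tilde c(s,\kappa(s))\,ds$ can be solved by contraction for small $\varepsilon$. We obtain a solution of (8) on a half-line $\tau\le-T_0$, with

$$
\varepsilon\sim(3\Gamma|\tau|)^{-1/3},\qquad \kappa=O(\varepsilon),\qquad X=O(1/\varepsilon).
$$

**Summation of the series.** For $\xi<0$ we have $y\ge2\tau$, so only the range $z\gtrsim-\varepsilon^{-2}$ occurs. In this range

$$
|\chi(z)\varepsilon^jz^d|\lesssim\varepsilon^{j-2d}\le\varepsilon^{(j+4)/3}\qquad\text{for } d\le(j-2)/3 .
$$

For $j\ge3$ one also has $j-2d\ge3$. The series is therefore asymptotic uniformly in $z$. We sum it as

$$
Q=e^{i\theta}\chi(\varepsilon z)\Big[\varepsilon\psi+\varepsilon^2\Phi_2+\sum_{j\ge3}\chi(\varepsilon/\varepsilon_j)\,\varepsilon^j\Phi_j\Big].
$$

Here $\varepsilon_j\downarrow0$ so fast that, for large $j$, the $j$th term and its derivatives up to order $j$ are bounded by $2^{-j}\varepsilon^{j/4}$. Derivatives are taken with $\varepsilon\partial_\varepsilon$, $\partial_\kappa$, $\partial_x$ and $\langle z\rangle\partial_z$, and the Schwartz part is measured with the weight $\langle z\rangle^j$.

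The sum truncated at $j=j_0$ has residual $O(\varepsilon^{j_0/3})$, because the weights in the residual are again at least $2$. The cutoff $\chi(\varepsilon z)$ affects only Schwartz tails. Hence the residual $\mathcal E$ of $Q$ and all its derivatives are $O(\varepsilon^M)$.

Both $Q$ and $\mathcal E$ are supported in $z\le2/\varepsilon$, where $y\lesssim|\xi|^{2/3}$. For $\xi\le-T$ with $T$ large, they extend smoothly by zero to all $y$.

**Estimates at fixed $\xi$.** Let $\lambda,Y,\vartheta$ be the values of $\varepsilon,X,\theta$ at $\tau=\xi$. The symbol $\varepsilon$ still means $\varepsilon(\xi+y/2)$. For $|y|\le|\xi|$ we have $\varepsilon\asymp\lambda$ and $\langle z\rangle\asymp\langle\lambda y\rangle$. For $y<-|\xi|$ we have $|z|\asymp\varepsilon^{-2}\asymp|y|^{2/3}$. Thus, on the set $z\le2/\varepsilon$,

$$
\varepsilon\lesssim\lambda,\qquad \langle z\rangle\lesssim\min(\langle\lambda y\rangle,\varepsilon^{-2}),\qquad \|\varepsilon^s\|_{L^2_y}\lesssim\lambda^{s-3/2}\quad(s\ge2), \tag{13}
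$$

and rapid decay in $z$ implies rapid decay in $\lambda y$.

Write

$$
Q=Q_0+e^{-2ix}B+Q_1,\qquad Q_0=e^{i\vartheta}R,\qquad B=e^{i\theta}\chi(\varepsilon z)\varepsilon^2B_2 .
$$

For all $j\ge0$, uniformly in $x$,

$$
\begin{aligned}
|\mathcal D^jB|&\lesssim\varepsilon^{2+j}\langle z\rangle^{-M}+\varepsilon^{2+2j}\,\mathbf 1_{z\le2},\\
|\mathcal D^jQ_1|&\lesssim\lambda^{2+j}\langle\lambda y\rangle^{-M}+\varepsilon^{3+j}\,\mathbf 1_{z\le2}.
\end{aligned}\tag{14}
$$

Indeed, each $\mathcal D$ gains one factor $\varepsilon$. On the tail of $B$ it gains $\varepsilon^2$, because $B_2^p$ does not depend on $z$.

The only term needing comment is $\varepsilon e^{i\theta}\psi-Q_0$. For $|y|\le|\xi|$, the $\tau$-derivative of $\varepsilon e^{i\theta}\phi(z)$ at fixed $y$ is $O(\lambda^3\langle\lambda y\rangle^{-M})$. Also $|\tau-\xi|=|y|/2$ and $e^{i\kappa z}-1=O(\varepsilon z)$. This gives the stated bound, and derivatives are treated in the same way. For $|y|>|\xi|$ both functions are negligible.

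## Linear stability analysis of the moving soliton

From now on $x=y+\xi$, and dots denote $\xi$-derivatives. Let

$$
\mathbf Lh=ih_\xi+\tfrac12h_{yy}+gN'(Q)h .
$$

A direct Gronwall estimate allows growth like $\exp(C|\xi_0|^{1/3})$, which is too fast for our purpose. The true growth is at most polynomial.

**Proposition.** *There are $K$ and $T$ such that solutions of $\mathbf Lh=0$ satisfy*

$$
\|h(\xi)\|_{H^1}\le|\xi_0|^K\|h(\xi_0)\|_{H^1}\qquad\text{for }\xi_0\le\xi\le-T .
$$

*Proof.* **Step 1: norms.** The difference $\Delta h=h(y+\ell)-h(y)$ commutes with multiplication by $g$ and by $e^{-2ix}$. Set

$$
\|h\|_\Delta=\|h\|+\lambda^{-1}\|\Delta h\|,\qquad \|h\|_\partial=\|h\|+\lambda^{-1}\|h_y\| .
$$

For the functions in (14), $\Delta$ is bounded by the integral of $|\mathcal D\,\cdot\,|$ over one period at fixed $x$.

Let $\Pi$ be a Fourier multiplier whose symbol is smooth, real and even, equals $1$ for $|k|\le\nu/8$, and vanishes for $|k|\ge\nu/4$. Then $\|h\|_\Delta\lesssim\|h\|_\partial$ and $\|\Pi h\|_\partial\lesssim\|h\|_\Delta$.

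**Step 2: the phase and translation modes.** We have $\mathbf L(iQ)=i\mathcal E$ and $\mathbf L(\mathcal DQ)=\mathcal D\mathcal E$. A change in the phase of the soliton does not affect radiation that has already left, and we correct for this by a transport term $f$. Write

$$
h=\alpha\,iQ+\beta\,\mathcal DQ+e^{-2ix}f+r,\qquad
f=-i\int_{\xi_0}^\xi\dot\alpha(\xi')\,B\big(\xi',y+2(\xi-\xi')\big)\,d\xi',
$$

with real $\alpha,\beta$ vanishing at $\xi_0$.

Put $p=e^{-i\vartheta}\Pi r$, and let $P$ be the orthogonal projection onto $\ker\mathcal L$. We fix $\alpha,\beta$ by requiring

$$
Z:=\dot\alpha\,iQ_0+\dot\beta\,\partial_yQ_0=\lambda^2e^{i\vartheta}Pp . \tag{15}
$$

This is a linear Volterra equation for $(\dot\alpha,\dot\beta)$ with a continuous kernel, so it has a unique solution. Define

$$
m(\xi)=\sup_{[\xi_0,\xi]}\big(\|r\|_\Delta+\lambda^2|\alpha|+\lambda^3|\beta|\big).
$$

By (15), $|\dot\alpha|\lesssim\lambda^{3/2}m$ and $|\dot\beta|\lesssim\lambda^{1/2}m$. Since $f_\xi-2f_y=-i\dot\alpha B$, the remainder satisfies

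$$
ir_\xi+\tfrac12r_{yy}+gN'(Q_0)r+iZ=E, \tag{16}
$$

where

$$
\begin{aligned}
E={}&-g[N'(Q)-N'(Q_0)]r-i\alpha\mathcal E-\beta\mathcal D\mathcal E+\dot\alpha Q_1-i\dot\beta\,\mathcal D(Q-Q_0)\\
&-\tfrac12e^{-2ix}f_{yy}-gN'(Q)(e^{-2ix}f).
\end{aligned}
$$

We claim that

$$
\|E\|_\Delta\lesssim\lambda^3m . \tag{17}
$$

For the first line of $E$, this follows from the smallness of $\mathcal E$ and from three consequences of (13) and (14):

$$
|\mathcal D^j(Q-Q_0)|\lesssim\lambda^{2+j},\qquad \|Q_1\|_\Delta\lesssim\lambda^{3/2},\qquad \|\mathcal D(Q-Q_0)\|_\Delta\lesssim\lambda^{5/2}.
$$

For the second line, note that $\tau$ and $\varepsilon$ are constant along the integration path in $f$. The corresponding variable $z'$ decreases at rate $2\varepsilon$ to its final value $z$, and it is zero at $\xi'=\tau+O(1/\varepsilon)$. Using $|\tau|^{-1/2}\asymp\varepsilon^{3/2}$, we get

$$
\int|\xi'|^{-1/2}\langle z'\rangle^{-M}d\xi'\lesssim\varepsilon^{1/2},\qquad
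\int_{z'\le2}|\xi'|^{-1/2}d\xi'\lesssim\varepsilon^{1/2}\langle z\rangle .
$$

The second bound uses that the mean of $|\xi'|^{-1/2}$ over an interval $[s,\xi]$ is at most $2|s|^{-1/2}$. Since $|\dot\alpha(\xi')|\lesssim|\xi'|^{-1/2}m(\xi)$, the estimate (14) gives

$$
|\partial_y^jf|\lesssim\big(\varepsilon^{5/2+j}+\varepsilon^{5/2+2j}\langle z\rangle\big)m,\qquad f=0\ \text{ for } z\ge2/\varepsilon .
$$

Hence $|f_{yy}|\lesssim\varepsilon^{9/2}m$ and $|f_{yyy}|\lesssim\varepsilon^{11/2}m$. The last term of $E$, and $\lambda^{-1}$ times its difference, are bounded by $(\lambda^{9/2}\langle\lambda y\rangle^{-M}+\varepsilon^{9/2})m$. Now (13) proves (17).

In the next two steps we work on an interval $I=[\xi_1,\xi_2]\subset[\xi_0,-T]$ with $|I|\le\gamma|\xi_1|$ and $\gamma\le1/2$. On $I$ the amplitude $\lambda$ is constant up to a bounded factor, and $\lambda^3|I|\lesssim\gamma$. Write $m_i=m(\xi_i)$ and $\omega=\langle\lambda(\xi_1)y\rangle^{-2}$. No implicit constant depends on $\gamma$, $I$ or $\xi_0$.

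**Step 3: waves that leave the soliton.** Let $S(\xi)=e^{i\xi\partial_y^2/2}$. We use the local smoothing estimates of Kenig, Ponce and Vega [17],

$$
\big\||\partial_y|^{1/2}S(\xi)h\big\|_{L^\infty_yL^2_\xi}\lesssim\|h\|,\qquad
\Big\|\partial_y\!\int_{\xi_1}^\xi S(\xi-\xi')F\,d\xi'\Big\|_{L^\infty_yL^2_\xi}\lesssim\|F\|_{L^1_yL^2_\xi},
$$

together with the dual of the first one. The symbol $(1-\Pi)|k|^{-1/2}$ is bounded, and $(1-\Pi)/k$ has an integrable kernel. So any solution of $iv_\xi+\frac12v_{yy}=F_1+F_2$ on $I$ satisfies

$$
\|(1-\Pi)v\|_{L^\infty_\xi L^2_y\cap L^\infty_yL^2_\xi}\lesssim\|v(\xi_1)\|+\|F_1\|_{L^1_yL^2_\xi}+\|F_2\|_{L^1_\xi L^2_y}.
$$

We apply this to (16) and to its difference, with $F_1=-gN'(Q_0)r-iZ$ and $F_2=E$. Since $|F_1|\lesssim\lambda^2\omega|r|+\lambda^{5/2}\omega m_2$, the Cauchy–Schwarz inequality gives

$$
\|F_1\|_{L^1_yL^2_\xi}\lesssim\lambda^{3/2}|I|^{1/2}m_2\lesssim\gamma^{1/2}m_2 .
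$$

The same bound holds for $\lambda^{-1}\Delta F_1$. With $\tilde r=(1-\Pi)r$, we conclude that

$$
\sup_I\|\tilde r\|_\Delta+\|\tilde r\|_{L^\infty_yL^2_\xi}+\lambda^{-1}\|\Delta\tilde r\|_{L^\infty_yL^2_\xi}\lesssim m_1+\gamma^{1/2}m_2 . \tag{18}
$$

**Step 4: waves that move with the soliton.** Applying $\Pi$ to (16) gives

$$
p_\xi=-i\mathcal Lp-\lambda^2Pp-iF, \tag{19}
$$

where

$$
e^{i\vartheta}F=\Pi E-[\Pi,N'(Q_0)]r-\Pi(g-1)N'(Q_0)r+i(1-\Pi)Z+(\dot\vartheta-\tfrac12\lambda^2)\Pi r .
$$

We show that

$$
\int_I\|F\|_\partial\,d\xi\lesssim\gamma^{1/2}m_2 . \tag{20}
$$

The first term is controlled by (17). The fourth is exponentially small in $1/\lambda$, and the fifth is $O(\lambda^4m)$.

For the commutator we use $|\Pi(k)-\Pi(k')|\lesssim|k-k'|$ and

$$
|k|\,|\Pi(k)-\Pi(k')|\lesssim|k-k'|\,\big(|e^{i\ell k'}-1|+|k-k'|\big).
$$

If $|k-k'|\ge\nu/8$, the latter holds because its left side is $O(1+|k-k'|)$. Otherwise the left side vanishes unless $|k'|\le3\nu/8$, and there $|k'|\lesssim|e^{i\ell k'}-1|$. Since $\int|k|^j|\widehat{R^2}|\,dk\lesssim\lambda^{2+j}$, Young's inequality gives $\|[\Pi,N'(Q_0)]r\|_\partial\lesssim\lambda^3\|r\|_\Delta$.

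In the third term we split $r=\Pi r+\tilde r$. All frequencies of $g-1$ satisfy $|k|\ge\nu$. The contribution of $\Pi r$ therefore involves $\widehat{R^2}$ only at $|k|\ge\nu/2$, and is exponentially small. By (18), the contribution of $\tilde r$ to (20) is at most a constant times

$$
\lambda^2\int_I\big(\|\omega\tilde r\|+\lambda^{-1}\|\omega\Delta\tilde r\|\big)d\xi\lesssim\lambda^2|I|^{1/2}\|\omega\|\,m_2\lesssim\gamma^{1/2}m_2 .
$$

This proves (20).

By (6), for a large fixed $C_0$,

$$
\mathcal F=\lambda^{-2}(\mathcal Lp,p)+C_0\frac{(p,R)^2}{\|R\|^2}\asymp\|(1-P)p\|_\partial^2 .
$$

The first two terms on the right of (19) do not contribute to $\dot{\mathcal F}$. Indeed, $\mathcal LP=0$, $\mathcal L(iR)=0$ and $R\perp\ker\mathcal L$. Also $\dot\lambda/\lambda$ and $\lambda\dot Y$ are $O(\lambda^3)$. Thus

$$
|\dot{\mathcal F}|\lesssim(\lambda^3\|p\|_\partial+\|F\|_\partial)\|p\|_\partial ,
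$$

and (20) gives $\sup_I\|(1-P)p\|_\partial\lesssim m_1+\gamma^{1/4}m_2$.

Let $e$ be either of the unit vectors $iR/\|R\|$ and $R_y/\|R_y\|$. By (19),

$$
\frac d{d\xi}(p,e)=-\lambda^2(p,e)+O\big(\lambda^2\|(1-P)p\|+\lambda^3m_2+\|F\|\big).
$$

Integrating this damped equation gives the same bound for $Pp$. Hence

$$
\sup_I\|p\|_\partial\lesssim m_1+\gamma^{1/4}m_2 . \tag{21}
$$

**Step 5: iteration.** The bounds on $\dot\alpha$ and $\dot\beta$ give $\lambda^2|\alpha|+\lambda^3|\beta|\lesssim m_1+\gamma m_2$ on $I$. Together with (18) and (21), this yields

$$
m_2\le C(m_1+\gamma^{1/4}m_2).
$$

Fix $\gamma$ so small that $m_2\le2Cm_1$. The interval $[\xi_0,-T]$ is covered by $O(\ln|\xi_0|)$ intervals of this kind, so $m(\xi)/m(\xi_0)$ is bounded by a power of $|\xi_0|$.

We have $m(\xi_0)\lesssim|\xi_0|^{1/3}\|h(\xi_0)\|$ and $\|h\|\lesssim|\xi_0|\,m$, the latter by Minkowski's inequality for $f$. This proves the polynomial bound in $L^2$.

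Finally, $\mathbf Lh_y=-(\partial_y[gN'(Q)])h$, and the coefficient on the right is bounded. Duhamel's formula then gives the bound in $H^1$, with a larger $K$. ∎

## Growth of small perturbations

*Proof of Theorem 1.* Put $u=Q+h$. Eq. (7) becomes

$$
\mathbf Lh=-\mathcal E-g\big[N(Q+h)-N(Q)-N'(Q)h\big].
$$

We solve it by Duhamel's formula from $\xi=-\infty$, in the ball $\|h(\xi)\|_{H^1}\le|\xi|^{-K-2}$.

The space $H^1$ is an algebra, $Q$ is bounded in $W^{1,\infty}$, and $\|\mathcal E\|_{H^1}=O(|\xi|^{-M})$. By the Proposition, the Duhamel integral is bounded by

$$
C\int_{-\infty}^\xi|\xi'|^{K}|\xi'|^{-2K-4}d\xi'\lesssim|\xi|^{-K-3}.
$$

The same estimate for differences gives a Lipschitz constant $O(1/T)$. For large $T$ there is therefore a fixed point, and $q_*=e^{i(\eta-\xi/2)}(Q+h)$ solves (1).

The pointwise asymptotics and the $H^1$ bound follow from (13) and (14). For the energy flow, we have $\|Q_0\|^2=2\lambda$, while $Q_1$, $h$ and the cross terms contribute $o(\lambda)$. By (12), $|B_2|\to|g_{-2}|J/2$ as $z\to-\infty$. Hence

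$$
\|B\|^2\sim\frac{\pi^2g_{-2}^2}{16}\cdot2\int_{-\infty}^\xi\varepsilon^4d\tau\sim\frac{2\lambda}{1-2\rho},
$$

which gives (5). ∎

To pass from the zero solution to an arbitrary mode, we place the growing beam far from the mode.

**Lemma 2.** *Let $g,g'$ be bounded. Suppose that $|\eta_n|\to\infty$ and $g(\cdot+\eta_n)\to g_\infty$ in $C^1_{\rm loc}$. Let $v\in C([0,L];H^1)$ solve (1) with coefficient $g_\infty$. For large $n$, the solution $q_n$ with initial value $w+v(0,\cdot-\eta_n)$ exists on $[0,L]$, and*

$$
U(q_n(L))\to U(w)+U(v(L)).
$$

*Proof.* Substitute $we^{ib\xi}+v(\xi,\cdot-\eta_n)$ into (1). The residual consists of the term $[g-g_\infty(\cdot-\eta_n)]N(v(\xi,\cdot-\eta_n))$ and of products containing both summands. The set $\{v(\xi)\}$ is compact in $H^1$, so the residual tends to zero in $H^1$ uniformly on $[0,L]$.

Duhamel's formula and Gronwall's inequality show that $q_n$ exists and differs from this sum by $o(1)$ in $H^1$. The overlap of the two summands also tends to zero. ∎

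*Proof of Theorem 2.* (a) By (5), there is $\xi_0=-C\delta^{-6}$ with $\|q_*(\xi_0)\|_{H^1}\le\delta$. Apply Lemma 2 with $\eta_n=n\ell$, $v(\xi)=q_*(\xi+\xi_0)$ and $L=|\xi_0|-T$. The claim holds with $U_*=\frac12U(q_*(-T))>0$.

(b) We use the dispersionless growth that also underlies [9]. Let $\gamma_\infty=-\mathrm{Im}\,g_\infty>0$. Choose $v_0\in C_c^\infty$ with $0\le v_0\le1$ and $v_0=1$ on an interval. The equation $iv_\xi+g_\infty N(v)=0$ has the solution

$$
v=v_0\,(1-2\gamma_\infty\xi v_0^2)^{-ig_\infty/(2\gamma_\infty)},\qquad |v|^2=\frac{v_0^2}{1-2\gamma_\infty\xi v_0^2}. \tag{22}
$$

Thus $\|v\|\to\infty$ as $\xi\uparrow1/(2\gamma_\infty)$. Set $D=\delta^2/(2\|v_0\|^2)$, and fix $L_0<1/(2\gamma_\infty)$ such that $D\|v(L_0)\|^2>U_*$.

The function $s\,\tilde v(s^2\xi,s^2\eta/D)$ solves (1) with coefficient $g_\infty$ provided that

$$
i\tilde v_\xi+\frac{s^2}{2D^2}\tilde v_{\eta\eta}+g_\infty N(\tilde v)=0 .
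$$

Take $\tilde v(0)=v_0$. By Gronwall's inequality, $\tilde v\to v$ in $H^1$ on $[0,L_0]$ as $s\to0$. The rescaled solution has energy flow $D\|\tilde v\|^2$, and its squared initial $H^1$ norm is $\delta^2/2+O(s^4)$. For small $s$, Lemma 2 completes the proof.

(c) By reflection we may take $\sigma>0$. In the variable $s=n\xi$, eq. (1) reads

$$
iq_s+\frac1{2n}q_{\eta\eta}+\frac gnN(q)=0,\qquad \frac gn=-2i\sigma+\frac{1+2i\sigma(\eta+n)}n .
$$

We use the norm $\|h\|_n=\|h\|_{H^1}+n^{-1}\|\eta h\|$. The free flow is bounded in this norm on bounded intervals of $s$, uniformly in $n$. We also have

$$
\|\eta h_1h_2\|_\infty\le\|h_1\|\|h_2\|+\|\eta h_1\|\|h_2'\|+\|\eta h_2\|\|h_1'\| .
$$

It follows that $\|(g/n)h_1h_2h_3\|_n\lesssim\prod_j\|h_j\|_n$, again uniformly in $n$.

Let $v(s)$ be a constant multiple of (22) with $g_\infty=-2i\sigma$, with $s$ rescaled accordingly, such that $\|v(0)\|_{H^1}\le\delta$. Fix $L_0$ before its blow-up so that $U(v(L_0))>U_*$. The sum $we^{ibs/n}+v(s,\eta+n)$ is bounded in $\|\cdot\|_n$. Its residual tends to zero in that norm, because $v$ is smooth and has fixed compact support. The argument of Lemma 2 now gives the claim with $L=L_0/n$. ∎

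## Discussion of the results and Conclusion

For the sinusoidal potential in (2), we have $\rho=-1$ and $g_{-2}^2=\sigma^2/4$. Theorem 1 gives

$$
\Gamma=\frac{3\pi^2\sigma^2}{64},\qquad \lambda\sim\Big(\frac{9\pi^2\sigma^2}{64}|\xi|\Big)^{-1/3},\qquad U(q_*)\sim\frac83\lambda .
$$

Three quarters of the energy flow is in the soliton, and one quarter is in the radiation. As a check, inserting $Q_0+e^{-2ix}B$ into the balance law gives $dU/d\xi\approx\pi^2\sigma^2\lambda^4/8$, which equals $\frac83\Gamma\lambda^4$.

The gain comes from interference between the soliton and its own radiation. Their intensity pattern has the lattice period, with maxima in the amplifying regions. In this example $\mu=10/9>0$, so the detuning $\kappa$ in (8) decreases as the soliton grows, and the beam stays in resonance.

For a conservative lattice $\rho=1$, and (4) gives $\Gamma<0$, in agreement with the radiative decay found in [13]. The coefficient $\Gamma$ changes sign at $3|W_n|=|V_n|$, slightly beyond the range (3) treated here. Our theorem includes the lattices $V=\sigma_r\cos2\eta$, $W=-\sigma_i\sin2\eta$ of [4] whenever $2|\sigma_i|>|\sigma_r|$.

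The tanh-shaped and linear potentials fall under parts (b) and (c) of Theorem 2. The linear potential has the best linear stability properties among the examples of [5]. Nonlinearly it is the worst, since the solution does not even depend continuously on the initial value in the $H^1$ norm.

These results are compatible with the linear analysis and the finite-window simulations of [4,5]. The growing beam starts far from the mode, and its amplification is nonlinear, so the linearization about the mode cannot detect it. We do not show that the core of the mode is destroyed, and we do not claim that the exponent in $L\le C\delta^{-6}$ is optimal.

To conclude, in all three potentials of [5], no localized mode is orbitally stable on the whole axis, for any propagation constant and any nonzero gain. Balancing gain and loss over each period does not prevent the growth of arbitrarily weak beams. Potentials whose imaginary part decays at infinity are not covered by our argument, and they remain the natural candidates for nonlinear stability.
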